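# Existence and classification of Gibbons-Hawking-York terms for theories with curvature, torsion and non-metricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holography with spin and hypermomentum currents calls for gravitational actions that are stationary when only the induced metric, coframe and connection are prescribed. We determine, in every dimension, all smooth parity-even Lagrangians $L(R,T,Q)$ for which a Gibbons-Hawking-York (GHY) term achieves this. Each is an arbitrary function of torsion, non-metricity and the totally antisymmetric part of curvature, plus a member of an explicit finite-dimensional family. We give the GHY term of the whole family in closed form. In four dimensions five invariants remain, three more than the Einstein-Hilbert and Euler terms. For Lagrangians of any parity, we derive a formula for the GHY term that holds whenever one exists. It corrects the universal term of Erdmenger, Heß, Matthaiakakis and Meyer for these boundary conditions and accounts for the factors of 2 and 3 by which that term differs from earlier results.

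## 1 Introduction

Torsion and non-metricity describe defects in condensed matter systems, and they act as sources for the spin and hypermomentum currents [1,2]. In a holographic description, these sources are the geometry induced on the boundary of a metric-affine spacetime. The bulk action should then be stationary on solutions when this geometry is held fixed. In general relativity, this is ensured by the Gibbons-Hawking-York (GHY) term [3].

For metric theories, Myers found the analogous term for Lovelock gravity [4], and Bunch showed that Gauss-Bonnet is the only curvature-squared Lagrangian that has one [5]. With an independent connection, boundary terms are known for the Palatini and Holst actions [6,7]. The most general proposal is due to Erdmenger, Heß, Matthaiakakis and Meyer [1,8]. They assign a boundary term to every polynomial in curvature, torsion and non-metricity, using the Lagrange multiplier method of Deruelle, Sasaki, Sendouda and Yamauchi [9].

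That method holds the multipliers fixed on the boundary as well, and its authors point out that it does not apply to Lovelock gravity [9]. Since the multipliers are functions of the field strengths, fixing them is in general an additional boundary condition. It therefore remained open which theories have a GHY term for the Dirichlet conditions stated in [1], and what that term is. Natural candidates are the Lovelock-type Lagrangians built without the Hodge star [10–12]. We find that they do not exhaust the possibilities.

Our main result answers both questions for all parity-even Lagrangians in all dimensions, without assuming that they are polynomial. For arbitrary parity, we obtain the GHY term whenever it exists and show that the part of the Lagrangian that requires it is a polynomial of bounded degree.

We use three known ideas. The first is the homotopy formula of the calculus of variations, which in Lovelock gravity gives the transgression of [4]. The second is the description of two-column tensors by two sets of Grassmann variables [15]. The third is the Gaussian representation of the Euler form [16], which suggested our generating function. The non-minimal couplings it produces resemble those of covariant Galileons [17].

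Section 2 fixes the setting and states the results, and section 3 applies them to examples. The proofs are in section 4. Quadratic metric-affine gravity is treated in appendix A.

## 2 Geometric setup and main results

Let $\mathcal M$ have dimension $n\ge2$ and a closed, non-null boundary. We use the $GL(n)$ gauge freedom to make the coframe $\theta^\mu$ orthonormal. The field strengths are then
$$
\begin{aligned}
\Omega_{\mu\nu}&=\mathrm d\omega_{\mu\nu}+\omega_{\mu\lambda}\wedge\omega^\lambda{}_\nu=\tfrac12R_{\mu\nu\alpha\beta}\,\theta^\alpha\wedge\theta^\beta,\\
T_\mu&=\mathrm d\theta_\mu+\omega_{\mu\nu}\wedge\theta^\nu=\tfrac12T_{\mu\alpha\beta}\,\theta^\alpha\wedge\theta^\beta,\\
Q_{\mu\nu}&=\omega_{\mu\nu}+\omega_{\nu\mu}=Q_{\mu\nu\alpha}\,\theta^\alpha .
\end{aligned}\tag{1}
$$
The Lagrangian is $\mathcal L=L(R,T,Q)\,\eta$, where $\eta$ is the volume form and $L$ is a Lorentz-invariant function, smooth for all values of the components. We call $L$ parity-even if it is invariant under the full orthogonal group. We write $R_{[4]}$ for $R_{[\mu\nu\alpha\beta]}$.

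On $\partial\mathcal M$ we take one frame vector to be the outward normal. It is labelled by $\mathbf n$, with $g_{\mathbf{nn}}=\varepsilon=\pm1$ and $\eta=\theta^{\mathbf n}\wedge\bar\eta$. The form $\theta^{\mathbf n}$ pulls back to zero, and the other $\theta^a$ pull back to the boundary coframe $\phi^a$. Bars denote quantities built from $\phi^a$ and the induced connection $\bar\omega_{ab}$. The pullback of $\omega$ is $\bar\omega+\chi$, where
$$
\chi_{ab}=0,\qquad \chi_{a\mathbf n}=K_a,\qquad \chi_{\mathbf na}=-\tilde K_a,\qquad \chi_{\mathbf{nn}}=\tfrac12Q_{\mathbf{nn}} .\tag{2}
$$
Here $K_a=K_{ab}\phi^b$ and $\tilde K_a=\tilde K_{ab}\phi^b$ are the two extrinsic curvatures of [1]. Pulling back (1) gives $T_a=\bar T_a$, $Q_{ab}=\bar Q_{ab}$ and
$$
\Omega_{ab}=\bar\Omega_{ab}-\varepsilon K_a\wedge\tilde K_b,\qquad T_{\mathbf nab}=2\tilde K_{[ab]},\qquad Q_{\mathbf nab}=K_{ab}-\tilde K_{ab}.\tag{3}
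$$

In this gauge the Dirichlet conditions of [1] read $\delta\phi^a=0=\delta\bar\omega_{ab}$. Define $P^{\mu\nu}$ by $\delta_\Omega\mathcal L=\delta\Omega_{\mu\nu}\wedge P^{\mu\nu}$. A Dirichlet variation of the action leaves the boundary contribution
$$
\Theta=\int_{\partial\mathcal M}\delta\chi_{\mu\nu}\wedge P^{\mu\nu}.\tag{4}
$$
A *GHY term* is a local boundary functional with $\delta S_{\rm GHY}=-\Theta$ for all Dirichlet variations of all configurations. It may contain any finite number of tangential and normal derivatives. We call $L$ *admissible* if a GHY term exists.

The term proposed in [1] is $-\int\chi_{\mu\nu}\wedge P^{\mu\nu}$. It leaves the remainder $-\int\chi_{\mu\nu}\wedge\delta P^{\mu\nu}$, which the Dirichlet conditions do not remove in general.

**Theorem 1.** *Let $L$ be admissible, of any parity. Then $L$ is the sum of a function $f(R_{[4]},T,Q)$ and a polynomial of degree at most $2n-2$. The pullbacks of $P^{a\mathbf n}$, $P^{\mathbf na}$ and $P^{\mathbf{nn}}$ depend only on $\phi$, $\bar\omega$, $\chi$ and their tangential derivatives. Up to a functional of the Dirichlet data,*
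$$
S_{\rm GHY}=-\int_0^1\mathrm ds\int_{\partial\mathcal M}\chi_{\mu\nu}\wedge P^{\mu\nu}[\phi,\bar\omega,s\chi].\tag{5}
$$

To list the admissible theories, we introduce two anticommuting vectors $\psi_i^\mu$, $i=1,2$. Indices $i,j,k,l$ denote contraction with them in the order written, as in $T_{\lambda ij}=T_{\lambda\alpha\beta}\psi_i^\alpha\psi_j^\beta$. We set $G=g_{\mu\nu}\psi_1^\mu\psi_2^\nu$ and normalize the Berezin integral by $\int\mathrm d\psi\,G^n=n!$. This integral is shorthand for contraction with a generalized Kronecker delta,
$$
\int\mathrm d\psi\;G^{n-r}\prod_{s=1}^r\psi_1^{\mu_s}\psi_{2\nu_s}=(n-r)!\,\delta^{\mu_1\dots\mu_r}_{\nu_1\dots\nu_r}.
$$
The integral $\int\mathrm d\bar\psi$ over the tangential components is normalized in the same way.

We define a modified curvature by
$$
\begin{gathered}
\tilde Y_{\lambda\alpha\beta}=\tfrac12T_{\lambda\alpha\beta}-\tfrac12Q_{\lambda(\alpha\beta)},\qquad Y_{\lambda\alpha\beta}=\tilde Y_{\lambda\alpha\beta}+Q_{\lambda\alpha\beta},\\
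\hat R_{ijkl}=R_{ijkl}-Y_{\lambda ik}\tilde Y^\lambda{}_{jl}-Y_{\lambda il}\tilde Y^\lambda{}_{jk}.
\end{gathered}\tag{6}
$$
With $\epsilon_{12}=\epsilon^{12}=1$, let
$$
[v,\tilde v]_{ijkl}=\epsilon_{jk}v_{il}+\epsilon_{jl}v_{ik}+\epsilon_{ik}\tilde v_{jl}+\epsilon_{il}\tilde v_{jk},
$$
and note that $[\epsilon,0]=[0,\epsilon]$. The twelve components of $\hat R_{ijkl}=\hat R_{ijlk}$ decompose uniquely as
$$
\hat R_{ijkl}=[\rho\,\epsilon+U,\ \rho\,\epsilon+\tilde U]_{ijkl}+F_{ijkl},\tag{7}
$$
with $U$, $\tilde U$ and $F$ totally symmetric. Explicitly, $F_{ijkl}=\hat R_{(ijkl)}$ and
$$
\epsilon^{jl}\hat R_{ijkl}=(6\rho\,\epsilon+3U+\tilde U)_{ik},\qquad \epsilon^{ik}\hat R_{ijkl}=(6\rho\,\epsilon+U+3\tilde U)_{jl}.
$$
We collect pairs of symmetric matrices in a six-valued index $I$,
$$
U^I=(U_{ij},\tilde U_{ij}),\qquad Z^I_\lambda=(Y_{\lambda(ij)},\tilde Y_{\lambda(ij)}),\qquad \tau^I=(K_{(ij)},\tilde K_{(ij)}),
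$$
and set $\kappa=\tfrac14\epsilon^{ij}(K_{ij}+\tilde K_{ij})$. With $\partial_I=\partial/\partial U^I$, we define the operators
$$
\mathcal H=\rho+\tfrac12Z^I_\lambda Z^{J\lambda}\partial_I\partial_J,\qquad \Delta=\kappa+\tau^I\partial_I .\tag{8}
$$

**Theorem 2.** *A parity-even Lagrangian is admissible if and only if*
$$
L=f(R_{[4]},T,Q)+L_{\mathcal P},\qquad L_{\mathcal P}=\int\mathrm d\psi\;e^{\mathcal H}\,\mathcal P(U^I,F_{ijkl},T_{ijk},Q_{ijk},G),\tag{9}
$$
*for a smooth invariant function $f$ and a polynomial $\mathcal P$ with constant coefficients. Its GHY term is*
$$
S_{\rm GHY}=-\varepsilon\int_{\partial\mathcal M}\bar\eta\int\mathrm d\bar\psi\;\sum_{r\ge0}\frac{(\varepsilon/2)^r}{r!\,(2r+1)}\,\Delta^{2r+1}\,e^{\bar{\mathcal H}}\,\bar{\mathcal P},\tag{10}
$$
*where $\bar{\mathcal H}$ and $\bar{\mathcal P}$ are evaluated on the intrinsic boundary geometry.*

We make three comments. First, every argument of $\mathcal P$ supplies at least two Grassmann factors, even after $\mathcal H$ has acted. All series therefore terminate, and the $L_{\mathcal P}$ form a finite-dimensional space.

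Second, the formula of [1] gives (10) without the denominators $2r+1$. In the parity-even sector, it solves the Dirichlet problem exactly when $L$ has the form (9) and the terms with $r\ge1$ vanish.

Third, both theorems also hold for metric-compatible theories, where $Q=0$, $K=\tilde K$ and $U=\tilde U$.

## 3 Examples of Gibbons-Hawking-York terms

### 3.1 Einstein-Hilbert gravity

On a space of constant curvature $c$ one has $\rho=-\tfrac c2G^2$. The choice $\mathcal P=-2G^{n-2}/(n-2)!$ therefore gives the Ricci scalar, up to terms quadratic in $T$ and $Q$ that can be absorbed in $f$. Equation (10) becomes
$$
S_{\rm GHY}=\varepsilon\int_{\partial\mathcal M}\bar\eta\,\big(K^a{}_a+\tilde K^a{}_a\big),
$$
in agreement with [8].

### 3.2 Chern-Simons and Lovelock-Chern-Simons gravity

Set $Q=0$. For $\mathcal L=\Omega^\mu{}_\nu\wedge\Omega^\nu{}_\mu$ with constant coefficient, $\Theta$ is proportional to
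$$
\int\delta K_a\wedge\bar DK^a=\tfrac12\,\delta\!\int K_a\wedge\bar DK^a .
$$
The integral over $s$ in (5) supplies this $\tfrac12$. It is the factor of 2 between [1] and [13].

In five dimensions, consider
$$
\mathcal L=\epsilon_{\mu\nu\alpha\beta\lambda}\big(\Omega^{\mu\nu}\Omega^{\alpha\beta}+\tfrac23\Omega^{\mu\nu}\theta^\alpha\theta^\beta+\tfrac15\theta^\mu\theta^\nu\theta^\alpha\theta^\beta\big)\theta^\lambda,
$$
with wedge products understood. With $\epsilon_{abcd}=\epsilon_{\mathbf nabcd}$, equations (3) and (4) give
$$
\Theta=-4\varepsilon\int\epsilon_{abcd}\,\delta K^a\big(\bar\Omega^{bc}-\varepsilon K^bK^c+\tfrac13\phi^b\phi^c\big)\phi^d ,
$$
and hence
$$
S_{\rm GHY}=4\varepsilon\int\epsilon_{abcd}\,K^a\big(\bar\Omega^{bc}-\tfrac\varepsilon3K^bK^c+\tfrac13\phi^b\phi^c\big)\phi^d .
$$
The relative coefficient $\tfrac13$ of the cubic term, known for vanishing torsion [4,14], thus holds for arbitrary torsion. Its absence in [1] was attributed there to torsion, but it results from holding $P^{\mu\nu}$ fixed.

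### 3.3 All parity-even theories in four dimensions

The map $\mathcal P\mapsto L_{\mathcal P}$ is invariant under $SL(2)$ acting on the index $i$, so we may take $\mathcal P$ invariant. Consider a monomial with $d$ factors $U^I$ whose other factors have Grassmann degree $e$.

For $n=4$, the bulk integral vanishes unless $e$ is a multiple of 4. The boundary integral vanishes unless $2d+e\le6$, and a Lagrangian with vanishing GHY term is of type $f$ (section 4.1). For $e=4$ the only remaining invariant is $G^2$. For $e=0$ we need the invariants of degree at most three of two triplets. With $U\cdot U'=\epsilon^{ik}\epsilon^{jl}U_{ij}U'_{kl}$, the complete list is
$$
\mathcal P=G^2,\qquad 1,\qquad U\cdot U,\qquad U\cdot\tilde U,\qquad \tilde U\cdot\tilde U .
$$

The first is the Einstein-Hilbert term. The second gives
$$
L=\tfrac12\int\mathrm d\psi\,\rho^2,\qquad S_{\rm GHY}=-\varepsilon\int\bar\eta\int\mathrm d\bar\psi\,\big(\kappa\bar\rho+\tfrac\varepsilon6\kappa^3\big).
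$$
As a check, the total action is $8\pi^2$ on the round four-sphere and $4\pi^2$ on the flat ball, in the ratio of their Euler characteristics.

For the last three, let $U$ and $U'$ each be one of the two triplets, with matching $Z,Z'$ and $\tau,\tau'$. Then
$$
\begin{aligned}
L&=\int\mathrm d\psi\,\big(U\cdot U'+\rho\,Z_\lambda\cdot Z'^\lambda\big),\\
S_{\rm GHY}&=-\varepsilon\int\bar\eta\int\mathrm d\bar\psi\,\Big(\tau\cdot\bar U'+\tau'\cdot\bar U+\kappa\,\bar Z_a\cdot\bar Z'^a+\varepsilon\kappa\,\tau\cdot\tau'\Big).
\end{aligned}\tag{11}
$$

The five Lagrangians are independent modulo $f$. Indeed, for flat Dirichlet data their GHY terms are nonzero and have different multidegrees in $(K+\tilde K)_{(ab)}$, $K_{[ab]}$ and $\tilde K_{[ab]}$. One combination is the Euler form of the metric connection $\omega_{[\mu\nu]}$. The three further invariants appear to be new.

## 4 Derivation of the classification

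### 4.1 Two families of variations

Let $\xi$ be a covector and $t=(v_\mu,\tilde v_\mu)$ a pair of covector-valued one-forms, with $v_\mu=v_{\mu\nu}\theta^\nu$. On functions of $(R,T,Q)$ we define two commuting directional derivatives:
$$
\begin{aligned}
A_{\xi,t}:&\quad\delta\Omega_{\mu\nu}=\xi\wedge(v_\mu\xi_\nu-\xi_\mu\tilde v_\nu),\\
B_{\xi,t}:&\quad\delta T_\mu=-\xi_\mu\,\tilde v_\nu\wedge\theta^\nu,\qquad \delta Q_{\mu\nu}=2\xi_{(\mu}(v-\tilde v)_{\nu)} .
\end{aligned}\tag{12}
$$
For $\xi=\theta^{\mathbf n}$, the variations $\delta\chi$ are exactly the pullbacks of the forms $v_\mu\xi_\nu-\xi_\mu\tilde v_\nu$. Under such a variation the pullbacks of $T$ and $Q$ change according to $B_{\xi,t}$, and
$$
\Theta=\int_{\partial\mathcal M}\bar\eta\;A_{\xi,t}L .\tag{13}
$$
Any covariant identity that is homogeneous and polynomial in $\xi$ extends from $\theta^{\mathbf n}$ to all $\xi$, because Lorentz transformations and rescalings of $\theta^{\mathbf n}$ fill an open set.

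A linear function of $R$ is annihilated by all $A_{\xi,t}$ exactly when its coefficient tensor is totally antisymmetric. The directions $A_{\xi,t}$ therefore span the curvature tensors with $R_{[4]}=0$. In particular, $\Theta$ vanishes identically if and only if $L=f(R_{[4]},T,Q)$.

Contracting (12) with the Grassmann vectors and using $\xi_i\xi_j=\epsilon_{ij}\xi_1\xi_2$ gives $A_{\xi,t}R_{ijkl}=\xi_1\xi_2[v,\tilde v]_{ijkl}$. Hence
$$
A_{\xi,t}\,\rho=\xi_1\xi_2\,\kappa(t),\qquad A_{\xi,t}U^I=\xi_1\xi_2\,\tau^I(t),\qquad A_{\xi,t}F=0,\tag{14}
$$
where $\kappa(t)$ and $\tau^I(t)$ are formed from $(v,\tilde v)$ as $\kappa$ and $\tau^I$ are from $(K,\tilde K)$.

### 4.2 The GHY term of $L_{\mathcal P}$

For $\xi=\theta^{\mathbf n}$ we have $\int\mathrm d\psi\,\xi_1\xi_2X=\varepsilon\int\mathrm d\bar\psi\,X$, where $X$ is evaluated on tangential $\psi_i$. For such $\psi_i$, equation (3) gives
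$$
R_{ijkl}=\bar R_{ijkl}+\varepsilon(K_{ik}\tilde K_{jl}+K_{il}\tilde K_{jk}),\qquad Y_{\mathbf nij}=K_{ij}-\kappa\epsilon_{ij},\qquad \tilde Y_{\mathbf nij}=\tilde K_{ij}-\kappa\epsilon_{ij}.
$$
Thus $\hat R$ exceeds its intrinsic counterpart by $\varepsilon\kappa[K,\tilde K]-\tfrac\varepsilon2\kappa^2[\epsilon,\epsilon]$. In components,
$$
\rho=\bar\rho+\tfrac\varepsilon2\kappa^2,\qquad U^I=\bar U^I+\varepsilon\kappa\tau^I,\qquad F=\bar F,\qquad Z^I_\lambda Z^{J\lambda}=\bar Z^I_a\bar Z^{Ja}+\varepsilon\tau^I\tau^J .
$$
The shift of $U^I$ is produced by $\exp(\varepsilon\kappa\tau^I\partial_I)$. The three extrinsic contributions combine into a square,
$$
e^{\mathcal H}\mathcal P=e^{\varepsilon\Delta^2/2}\,e^{\bar{\mathcal H}}\bar{\mathcal P}.
$$
By (13) and (14),
$$
\Theta=\varepsilon\int\bar\eta\int\mathrm d\bar\psi\;\delta\Delta\;e^{\varepsilon\Delta^2/2}\,e^{\bar{\mathcal H}}\bar{\mathcal P}.
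$$
The barred quantities are fixed by the Dirichlet conditions, and $\delta\Delta$ commutes with $\Delta$. Hence $\Theta$ is minus the variation of (10). This proves that every Lagrangian (9) is admissible.

### 4.3 Two-column tensors

The converse uses the following classical facts [18], where $S_\lambda$ is the Schur functor of a Young diagram $\lambda$.

- The isotypic components of $V^{\otimes N}$ for $GL(V)$ and for the permutation group coincide, and they are irreducible under the product group.
- $\mathrm{Sym}(V\otimes\mathbb R^N)=\bigoplus_\lambda S_\lambda V\otimes S_\lambda\mathbb R^N$ and $\Lambda(V\otimes\mathbb R^2)=\bigoplus_{\lambda_1\le2}S_\lambda V\otimes S_{\lambda'}\mathbb R^2$.
- Multilinear invariants of the full orthogonal group are sums of products of scalar products.

Let $W$ be a multilinear function of covectors, whose arguments we call slots. We say that $W$ is *narrow* in a set $S$ of slots if it vanishes whenever three of these slots agree. Let $\pi_S$ be the central projector, in the group algebra of the permutations of $S$, onto diagrams with at least three columns. These are exactly the diagrams whose representations contain a vector symmetric in three slots. So $W$ is narrow in $S$ if and only if $\pi_SW=0$.

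**Lemma.**

(a) *Let $s,s'\in S$. Suppose $W$ vanishes whenever $s$, $s'$ and one more slot of $S$ agree. Then the symmetrization of $W$ in $s,s'$ is narrow in $S$. Equivalently, $\pi_SW$ is antisymmetric in $s,s'$.*

(b) *$W$ is narrow in slots $x^1,\dots,x^N$ if and only if it is a sum of linear functionals of the Grassmann products $x^1_{i_1}\cdots x^N_{i_N}$. In that case $W=0$ for $N>2n$, and in any four of these slots $W$ obeys the exchange rule*
$$
W(\xi,\xi,\zeta,\zeta,\dots)=W(\zeta,\zeta,\xi,\xi,\dots).\tag{15}
$$
*If $W$ is narrow in all its slots and orthogonally invariant, the functionals can be taken to be multiples of $\int\mathrm d\psi\,G^{n-N/2}(\,\cdot\,)$.*

(c) *An orthogonally invariant $W$ that is antisymmetric in $r$ slots is a sum of terms, each containing an $r\times r$ determinant of scalar products between these slots and $r$ other slots.*

*Proof.* (a) The polynomial $W(\xi,\xi,x^3,\dots,x^N)$ is annihilated by all the raising operators $\xi\cdot\partial/\partial x^r$. In the summand $\lambda$ of the symmetric algebra, such vectors have degree $\lambda_1$ in $\xi$. Only $\lambda_1=2$ can therefore occur.

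(b) The Grassmann products are narrow, since three equal covectors force a repeated odd factor. The span of their functionals is stable under $GL(V)$ and under permutations. By the decomposition of $\Lambda(V\otimes\mathbb R^2)$ it meets every two-column isotypic component, so it contains each of them. Equation (15) follows from $\xi_i\xi_j=\epsilon_{ij}\xi_1\xi_2$. For invariant $W$, complete reducibility allows invariant functionals. These are Berezin pairings with invariant elements of the Grassmann algebra, which are polynomials in $G$.

(c) Antisymmetrize a product of scalar products. $\square$

### 4.4 Normal derivatives and the proof of Theorem 1

Let $L$ be admissible. The Dirichlet conditions are affine in $(\theta,\omega)$, so any two field-independent Dirichlet variations satisfy
$$
\delta_2\Theta(\delta_1)=\delta_1\Theta(\delta_2).\tag{16}
$$
Let $z$ be a defining function of the boundary, and choose
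$$
\delta_2\theta^\mu=z\,\alpha^\mu,\qquad \delta_2\omega^\mu{}_\nu=z\,\alpha^\mu{}_\nu+b^\mu{}_\nu\,\mathrm dz .
$$
All pullbacks are unchanged, so $\Theta(\delta_2)=0$. At $z=0$,
$$
\delta_2\Omega^\mu{}_\nu=\mathrm dz\wedge(\alpha^\mu{}_\nu-Db^\mu{}_\nu),\quad \delta_2T^\mu=\mathrm dz\wedge(\alpha^\mu+b^\mu{}_\nu\theta^\nu),\quad \delta_2Q_{\mu\nu}=2b_{(\mu\nu)}\mathrm dz .
$$
These are arbitrary forms divisible by $\mathrm dz$. Moreover, any values of $(R,T,Q)$ occur at a boundary point, as one sees by taking $\theta^\mu=\mathrm dx^\mu$ and choosing the 1-jet of $\omega$. Since $\delta_1\chi$ is arbitrary, (16) implies:

> **(N)** $A_{\xi,t}L$ is unchanged when forms divisible by $\xi$ are added to $\Omega$, $T$ and $Q$.

Hence $\Theta$ depends only on the pullback fields. Integrating $\delta S_{\rm GHY}=-\Theta$ along $s\chi$ gives (5).

Now evaluate a higher derivative of $L$, at any point, on decomposable factors
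$$
\Omega=x\otimes x'\otimes y\wedge y',\qquad T=x\otimes y\wedge y',\qquad Q=(x\otimes x'+x'\otimes x)\otimes y .
$$
We call $x,x'$ internal slots and $y,y'$ form slots. Condition (N) becomes:

> **(N′)** The result vanishes if an internal slot of a curvature factor, a form slot of the same factor and any other form slot agree.

By part (a) of the lemma, the $r$-th derivative of $A_{\xi,t}L$ is given by tensors that are narrow in at least $r+3$ slots. By (b), it vanishes for $r>2n-3$. Integrating along the directions $A_{\xi,t}$ shows that $L(R,T,Q)-L(R_{[4]},T,Q)$ is a polynomial of degree at most $2n-2$. This proves Theorem 1.

### 4.5 Reduction of parity-even Lagrangians

From now on $L$ is parity-even, and by Theorem 1 we may take it polynomial. We identify its part of degree $(m,m_T,m_Q)$ in $(R,T,Q)$ with a multilinear function of slots, which satisfies (N′). Let $\mathcal F$ be the set of form slots. Let $\mathcal S$ consist of $\mathcal F$ and the internal slots of the curvature factors.

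Choose an internal slot $s$ and a form slot $s'$ of one curvature factor, and let $h$ be any other internal curvature slot. Let $\Psi$ be $L$ evaluated at $s=s'=h=\xi$. We claim that $\Psi=0$.

By (N′) and (a), the symmetrization of $L$ in $s,s'$ is narrow in $\mathcal F\cup\{s\}$. Take a form slot $c\ne s'$ in the factor containing $h$, and any $c'\in\mathcal F\setminus\{s',c\}$. By (15),
$$
\Psi\big|_{c=c'=\zeta}=L\big|_{s=s'=\zeta,\ h=c=c'=\xi}=0,
$$
where the last step is (N′). So $\Psi$ is antisymmetric in all $2m+2m_T+m_Q-1$ slots of $\mathcal F\setminus\{s'\}$.

By symmetry, we may put the same covector in the two internal slots of each $Q$. The remaining slots then carry at most $2m+m_T+m_Q-1$ distinct covectors, one of which is $\xi$. Every nonzero determinant in (c) must therefore involve $\xi$, and $\Psi$ vanishes when all its form slots are orthogonal to $\xi$. By (N′), it also vanishes when one of them equals $\xi$. Multilinearity gives $\Psi=0$ for non-null $\xi$, and hence for all $\xi$.

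Part (a) now shows that $\pi_{\mathcal S}L$ is antisymmetric in every such pair $s,s'$. It is therefore totally antisymmetric in the four slots of each curvature factor. The projector $\pi_{\mathcal S}$ preserves orthogonal invariance and commutes with the permutation symmetries of $L$. Thus
$$
L=f(R_{[4]},T,Q)+W,\qquad W\text{ narrow in }\mathcal S .\tag{17}
$$

For $\xi=\theta^{\mathbf n}$, narrowness implies that $A_{\xi,t}L=A_{\xi,t}W$ contains curvature only through $R_{abcd}$. By (3), $\Theta$ then contains no derivatives of $\chi$, and (16) holds pointwise.

Suppose $\Theta\neq0$. From now on, let $m-1$ be the degree of $A_{\xi,t}L$ in $R$, and let $W_m$ be the part of $W$ of degree $m$ in $R$. The change of $R_{abcd}$ under $\delta\chi$ is independent of $R$, so it contributes to (16) only in degree at most $m-2$. The part of degree $m-1$ reads
$$
A_{\xi,t}B_{\xi,t'}W_m=A_{\xi,t'}B_{\xi,t}W_m .\tag{18}
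$$

### 4.6 The leading term

Let $p$ be the largest integer for which
$$
\Phi(t_0,\dots,t_p)=A_{\xi,t_0}B_{\xi,t_1}\cdots B_{\xi,t_p}W_m
$$
does not vanish identically. By (18), $\Phi$ is symmetric in the $t_r$.

The pairs $t$ are spanned by $(x\otimes y,x\otimes y)$ and $(x\otimes y,0)$. For these, $B_{\zeta,t}$ inserts the factors
$$
T=\zeta\otimes x\wedge y\qquad\text{and}\qquad Q=(\zeta\otimes x+x\otimes\zeta)\otimes y,\tag{19}
$$
respectively. Every torsion or non-metricity factor with $\zeta$ in an internal slot is thus of the form $B_{\zeta,t}$. For each $t_r$, we count $y_r$ as a form slot of $\Phi$ and $x_r$ as an internal slot. We fix $\xi=\theta^{\mathbf n}$ and determine $\Phi$ in four steps.

**Step 1: $\Phi$ is a tensor on $\xi^\perp$, and $p$ is even.** The function $\Phi$ vanishes if any slot equals $\xi$. For slots in $\mathcal S$, which include $x_0$, this is narrowness. For the other $x_r$ it follows by symmetry. For internal slots of $T$ and $Q$ it follows from (19) and the maximality of $p$. Hence $\Phi$ is an orthogonally invariant tensor on $\xi^\perp$. The reflection $\xi\to-\xi$ multiplies it by $(-1)^p$, so $p$ is even.

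In the remaining steps we assume $p>0$.

**Step 2: $\Phi$ depends only on the antisymmetric parts of the $t_r$.** Let $w$ be a symmetric tensor. For $t=(w,w)$ we have $B_{\xi,t}=0$. For $t=(w,-w)$ we have $A_{\xi,t}W_m=0$ by (14), since by (b) $W_m$ contains curvature only through $R_{ijkl}$. The symmetry of $\Phi$ gives the claim.

**Step 3: $\Phi$ is narrow in all its slots.** Mark two form slots, and set them and a third slot equal to $\zeta$. If the third slot lies in $\mathcal S$, the result vanishes by narrowness. If it is some $x_r$, we first exchange $t_r$ with $t_0$.

Otherwise the third slot is an internal slot of $T$ or $Q$. By (19), the result is
$$
J=A_{\xi,t_0}B_{\xi,t_1}\cdots B_{\xi,t_p}B_{\zeta,t'}W_m,
$$
evaluated on the remaining factors. The marked slots stay in $\mathcal S$ under all permutations of $t_0,\dots,t_p,t'$.

We show that $J$ is symmetric under $t_0\leftrightarrow t'$. Use (15) to exchange the two copies of $\xi$ in $A_{\xi,t_0}$ with the two marked copies of $\zeta$. Then apply (18) for the covector $\zeta$, and exchange back. Together with (18) for $\xi$, this makes $J$ totally symmetric.

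Now differentiate the identity
$$
A_{\xi,t_0}B_{\xi,t_1}\cdots B_{\xi,t_p}B_{\xi,t'}W_m=0
$$
with respect to $\xi$ in the direction $\zeta$. The derivative of $A$ puts a third $\zeta$ into $\mathcal S$ and drops out. The other terms sum to $(p+1)J$, so $J=0$.

Let $\pi$ be the projector for the set of all slots. By (a), $\pi\Phi$ is antisymmetric in all form slots. By Step 2, it is antisymmetric in these slots together with $x_0$. If $\Phi$ has $m_T$ torsion and $m_Q$ non-metricity factors, this set has $p+2m+2m_T+m_Q$ elements. Counting as in section 4.5, the other slots carry at most $p+2m-2+m_T+m_Q$ distinct covectors. Part (c) gives $\pi\Phi=0$.

**Step 4: $\Phi$ has a potential.** Applying (b) on $\xi^\perp$ gives
$$
\Phi(t,\dots,t)=\int\mathrm d\bar\psi\;\mathcal C\big(\tau(t);\rho,U,F,T_{ijk},Q_{ijk},G\big),
$$
with $\mathcal C$ of degree $p+1$ in $\tau$. Here and below we form $\rho,U,F$ from $R$ in place of $\hat R$, which does not affect terms of top degree in $R$.

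Polarize the part of $\mathcal C$ of degree $d$ in $(\rho,U)$ along the directions $A_{\zeta^1,t'_1},\dots,A_{\zeta^d,t'_d}$. Such directions span the curvature tensors with $R_{[4]}=0$. By (15), the result is symmetric under $t_0\leftrightarrow t'_r$, so it is symmetric in all $t_r$ and $t'_r$. By Step 2, it depends only on their antisymmetric parts.

According to (14), each $\zeta^r$ enters only through an overall factor $\zeta^r_1\zeta^r_2$. We may therefore set $\rho=0$ in $\mathcal C$ and symmetrize it over its $p+1+d$ arguments $\tau$ and $U$, without changing the integral. A polynomial with this symmetry is a polarization of a polynomial in $U$. Thus
$$
\Phi(t,\dots,t)=\int\mathrm d\bar\psi\;\big(\tau^I(t)\,\partial_I\big)^{p+1}\mathcal P\tag{20}
$$
for some $\mathcal P(U,F,T_{ijk},Q_{ijk},G)$ of Grassmann degree $2n+2p$ and of degree $m+p$ in $(U,F)$.

### 4.7 Completion of the proof of Theorem 2

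We show that subtracting some $L_{\mathcal P}$ lowers the pair $(m,p)$ lexicographically or makes $\Theta$ vanish. The difference is admissible by section 4.2, so induction then proves the theorem.

Let $\mathcal P$ have Grassmann degree $2n-4b$, with $b\in\mathbb Z$, and degree $d$ in $(U,F)$. Each application of $\tfrac12Z^I_\lambda Z^{J\lambda}\partial_I\partial_J$ lowers the Grassmann degree by 4. A term of $L_{\mathcal P}$ with $c$ applications must come with $\rho^{b+c}$, and it has degree at most $d+b-c$ in $R$. The leading term has the smallest $c\ge0$ with $b+c\ge0$.

*Case $p=0$.* By Step 1 and (a), $W_m$ is a function of type $f$ plus a tensor that is narrow in all its slots. By (b), the latter equals
$$
\sum_{b\ge0}\int\mathrm d\psi\,\frac{\rho^b}{b!}\,\mathcal P_b,
$$
where $\mathcal P_b$ has Grassmann degree $2n-4b$ and degree $m-b$ in $(U,F)$. This is the leading term of $L_{\mathcal P}$ for $\mathcal P=\sum_b\mathcal P_b$. Subtracting it lowers $m$.

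*Case $p=2c>0$.* Take $\mathcal P$ from (20), so that $b=-c$. The leading term of $L_{\mathcal P}$ has degree $m$ in $R$ and equals
$$
W'=\frac1{2^c\,c!}\int\mathrm d\psi\;\big(Z^I_\lambda Z^{J\lambda}\partial_I\partial_J\big)^c\,\mathcal P .
$$
The operator $A_{\xi,t}$ produces $\xi_1\xi_2\,\tau^I\partial_I$, which annihilates any further factor $\xi_i$. Modulo such factors, $B_{\xi,t}$ annihilates $T_{ijk}$ and $Q_{ijk}$ and sends $Z^I_\lambda$ to $\xi_\lambda\tau^I$. Therefore
$$
A_{\xi,t}B_{\xi,t}^{\,p+1}W'=0,\qquad A_{\xi,t}B_{\xi,t}^{\,p}W'=\frac{p!\,\varepsilon^{c+1}}{2^c\,c!}\,\Phi(t,\dots,t).
$$
Subtracting the appropriate multiple of $L_{\mathcal P}$ lowers $p$ or $m$. This proves Theorem 2.

#### 4.7.1 Metric-compatible theories

For $Q=0$, restrict to $v=\tilde v$ throughout, and regard $L$ as a function of $\Omega_{[\mu\nu]}$. Its derivatives are then antisymmetric in the internal slots of each curvature factor, so (N) again gives (N′). Only the first insertion in (19) is needed, and all other steps are unchanged.

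## 5 Summary and discussion

The existence of a GHY term strongly restricts a metric-affine Lagrangian. Torsion, non-metricity and $R_{[4]}$ may appear in an arbitrary function, which needs no boundary term. In the parity-even sector, all other dependence on curvature comes from the finite-dimensional family (9), whose GHY term is (10). Any other parity-even theory needs different or additional boundary conditions, such as fixing the multipliers of [1,9].

We have not classified the parity-odd sector. There, Theorem 1 reduces the question to a finite-dimensional space of polynomials and supplies the only possible boundary term. We have also not treated null boundaries or corners. Our notion of admissibility is off-shell and refers to a finite boundary, so it does not exclude constructions that rely on asymptotic fall-off conditions or on perturbative use of the field equations.

For holography, the invariants (11) are natural next examples. They contain derivatives of torsion and non-metricity through the Bianchi identities, yet their variational problem requires no boundary data beyond the induced geometry.

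## Appendix A: Quadratic metric-affine gravity

The parity-even quadratic Lagrangian of [1,2] contains sixteen curvature-squared terms. Its other terms are the Ricci scalar and a function of $T$ and $Q$, which are admissible. We show that, with non-metricity unconstrained, the theory is admissible if and only if its curvature-squared part is a multiple of
$$
R_{[\mu\nu\alpha\beta]}R^{[\mu\nu\alpha\beta]}.
$$

This term is of type $f$, so it is admissible. Conversely, write an admissible curvature-squared part as in (17). For tangential $\zeta$, the variation $\delta K_{ab}=-\delta\tilde K_{ab}=\zeta_a\zeta_b$ has $\Theta=0$ by (14). By (16), it must leave $A_{\xi,t}W$ unchanged. According to (3), it acts on the curvature as
$$
\delta\Omega_{ab}=-\varepsilon\,\zeta\wedge\big(K_a\zeta_b+\zeta_a\tilde K_b\big).
$$
This is the direction $-\varepsilon A_{\zeta,t'}$ with $t'=(K,-\tilde K)$ arbitrary. Components of $\zeta$ and $t'$ along $\xi$ drop out by narrowness, so $A_{\xi,t}A_{\zeta,t'}W=0$ for all arguments.

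The quadratic form therefore vanishes on tensors with $R_{[4]}=0$. A complete metric contraction of $R$ with a four-form involves only $R_{[4]}$, so there are no mixed terms either. This proves the claim.
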